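\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\xb}{\bar x}
\newcommand{\zb}{\bar z}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\kT}{\vec k^{\,2}}
\newcommand{\HH}{\mathcal H}
\allowdisplaybreaks

\title{Linearly polarised gluon TMDPDF beyond N$^3$LO:\\ the leading-$n_f$ and abelian terms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small-$b$ matching of the transverse momentum dependent parton distribution function (TMDPDF) of linearly polarised gluons is known through N$^3$LO. We compute its terms with the highest power of $n_f$ to all orders in the coupling, with full $x$ dependence, in both the quark and the gluon channel. The non-abelian $C_A$ term is included. The N$^4$LO $n_f^3$ coefficients are given in closed form. We also express every abelian colour structure, at any order and any power of $n_f$, through the coefficient functions of $F_2$. This fixes all abelian terms at N$^4$LO from published three-loop results. Our formulae reproduce the known $n_f$ terms at NNLO and agree with the published $n_f^2$ data at N$^3$LO.
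\end{abstract}

\section{Introduction}

Cross sections at small transverse momentum factorise in terms of transverse momentum dependent (TMD) distributions \cite{Collins,EIS}. At small impact parameter $b$ these reduce to collinear parton distribution functions (PDFs) convoluted with perturbative matching coefficients. For linearly polarised gluons \cite{MR} the coefficients start at order $\alpha_s$ \cite{CG,GSV}, which is called NLO. The NNLO terms were presented by Leal G\'omez, Gutierrez-Reyes, Scimemi and Vladimirov \cite{proc}, and their final form is in \cite{NNLOa,NNLOb}. The state of the art is the N$^3$LO computation by Zhu \cite{Zhu}. Beyond that order, the leading small-$x$ logarithms have been resummed \cite{Marzani}, but we know of no result with full $x$ dependence.

These coefficients enter the transverse momentum spectrum of the Higgs boson, where the linear polarisation is sensitive to its parity \cite{Boer}. They also govern the azimuthal modulations in $J/\psi$ pair production \cite{Lansberg}. The scales are low in the second case, so the behaviour of the series at high orders is of practical interest.

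In this work we obtain two classes of terms to all orders. The first consists of all terms $\alpha_s^{n+1}n_f^n$. The closest earlier work is the large-$\beta_0$ study of quark TMD distributions by Scimemi and Vladimirov \cite{SV}, based on the bubble-chain method \cite{Beneke}. For a gluon target, bubble chains are not enough, since quark triangles and boxes contribute at the same order. The second class consists of all abelian terms. Here the underlying idea is that of Manohar, Nason, Salam and Zanderighi \cite{LUX}, who expressed the photon PDF and TMDPDF exactly through structure functions. The polarised photon flux goes back to the equivalent photon method \cite{Budnev}. We apply that idea to the QCD matching coefficient.

\section{Matching Coefficients}

We follow the conventions of \cite{NNLOa}, with Euclidean transverse indices $i,j$ and $d=4-2\epsilon$. The gluon correlator is
\begin{equation}
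\Phi^{ij}(x,\vec b)=\frac{1}{xp^+}\int\frac{d\tau}{2\pi}e^{-ixp^+\tau}
\langle p|\bar T\{F^{+i}\tilde W_n\}(\tau n+\vec b)\;T\{\tilde W_n^\dagger F^{+j}\}(0)|p\rangle ,
\end{equation}
where $\tilde W_n$ is an adjoint Wilson line along the lightlike vector $n$. For an unpolarised target
\begin{equation}
\Phi^{ij}=\frac{\delta^{ij}}{d-2}\,f_1+\Big(\frac{b^ib^j}{\vec b^{\,2}}-\frac{\delta^{ij}}{d-2}\Big)h_1^\perp .
\end{equation}
After renormalisation of the ultraviolet and rapidity divergences \cite{ESV}, the twist-2 expansion reads
\begin{equation}
h_1^\perp(x,\vec b;\mu,\zeta)=\sum_f\big[\delta^LC_{g\leftarrow f}\otimes f_{1,f}\big](x)+\dots
\end{equation}
Here $f_{1,f}$ are the $\overline{\rm MS}$ PDFs and $\otimes$ is the Mellin convolution. We set $a_s=g^2/(4\pi)^2$ and $\mathbf L_\mu=\ln(\mu^2\vec b^{\,2}e^{2\gamma_E}/4)$. The coefficient of $a_s^n$ at $\mathbf L_\mu=0$ and $\zeta=\mu^2$ is denoted by $\delta^LC^{(n;0,0)}$. The terms computed below do not depend on $\zeta$.

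The results are simplest in momentum space, where we write
\begin{equation}
\delta^LC_{g\leftarrow f}=-\langle\HH_f\rangle,\qquad
\langle\HH\rangle\equiv\int_0^\infty\frac{d\kT}{\kT}\,J_2(|\vec k||\vec b|)\,\HH(x,\kT).
\label{hankel}
\end{equation}
All formulae are understood order by order in $a_s$. At each order $\HH_f$ is a polynomial in $\ell=\ln(\kT/\mu^2)-5/3$, and the transform follows from
\begin{equation}
K(u)\equiv\langle e^{u\ell}\rangle=e^{(2\gamma_E-5/3-\mathbf L_\mu)u}\,\frac{\Gamma(1+u)}{\Gamma(2-u)} .
\label{K}
\end{equation}
At $\mathbf L_\mu=0$ the first three cumulants of $\ell$ are $-2/3$, $1$ and $2-4\zeta_3$. We write $\xb=1-x$, $\zb=1-z$ and so on, and define
\begin{equation}
y=z-x,\qquad Q^2=\frac{z}{y}\,\kT,\qquad s=\frac{\zb}{y}\,\kT .
\label{kin}
\end{equation}
All integrals over $z$ run from $x$ to $1$.

\subsection{Abelian terms}

We call a term abelian if its colour factor survives when the structure constants are set to zero. Through N$^4$LO these are the products of $C_F$ and $T_Rn_f$, and the terms with $d_F^{abcd}d_F^{abcd}$. To all orders,
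\begin{equation}
\HH_f^{\rm ab}=\frac{4C_F}{x}\int dz\,\frac yz\,\frac{A^2(Q^2)}{a_s}\,C_{2,f}(z,Q^2/\mu^2).
\label{ab}
\end{equation}
Here $A$ is the abelian invariant charge, and $C_FC_{2,f}$ is the abelian $\overline{\rm MS}$ coefficient function of $F_2/z$ for the colour current, with $C_{2,q}=\delta(\zb)+O(a_s)$.

Every input needed at N$^4$LO is known. Through three loops, $C_{2,f}$ are the flavour-singlet coefficient functions of \cite{VVM} with unit quark charges and $C_A=0$. In the classes $fl_{11}$ and $fl_{11}^g$, where the two currents couple to different quark lines, one replaces $C_Fd^{abc}d^{abc}/16$ by $d_F^{abcd}d_F^{abcd}$. The scale logarithms follow from the splitting functions of \cite{MVV}. The invariant charge is \cite{BCKR}
\begin{align}
\frac1{A(Q^2)}=\frac1{a}+T_Rn_f\Big\{&\frac{20}9+aC_F\Big(\frac{55}3-16\zeta_3\Big)
+a^2C_F^2\Big(160\zeta_5-\frac{296}3\zeta_3-\frac{286}9\Big)\nonumber\\
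&+a^2C_FT_Rn_f\Big(\frac{608}9\zeta_3-\frac{7402}{81}\Big)+O(a^3)\Big\},
\end{align}
where $a=a_s(Q)$ runs with the abelian $\beta$-function. Expand
$A^2C_{2,f}/a_s=\sum_{n,m}a_s^n\,\mathcal G_f^{(n,m)}(z)\ln^m(Q^2/\mu^2)$ and let $\xi=1-\ln\xb$. Then eqs.~(\ref{K}) and (\ref{ab}) give
\begin{equation}
\delta^LC^{(4;0,0),\rm ab}_{g\leftarrow f}=-4C_F\sum_{m=0}^3\Big(\frac{\xb}{x}\,\pi_m\Big)\otimes\mathcal G_f^{(4,m)},
\label{ab4}
\end{equation}
with $\pi_0=1$, $\pi_1=\xi$, $\pi_2=\xi^2+1$ and $\pi_3=\xi^3+3\xi+2-4\zeta_3$.

\subsection{Leading-$n_f$ terms}

For the terms $a_s^{n+1}n_f^n$ the invariant charge reduces to
\begin{equation}
A_Q\equiv A(Q^2)=\frac{a_s}{1+\beta a_s[\ln(Q^2/\mu^2)-5/3]},\qquad \beta\equiv-\frac43T_Rn_f .
\end{equation}
Our main result is that the sum of all these terms is
\begin{align}
\HH_q={}&4C_F\frac{\xb}{x}\,\frac{A^2(\kT/\xb)}{a_s},\label{Hq}\\
\HH_g={}&\frac{4C_A}{x}\int dz\,y\,\Big\{\varrho(z)\big[P_0+\beta A_QP_1+\beta^2A_Q^2P_2\big]+\beta A_Q^2P_3\Big\}\nonumber\\
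&-\frac{12\beta C_F}{x}\int dz\,\frac yz\,A_Q^2\Big[(z^2+\zb^2)\ln\frac{s}{\mu^2}-1+8z\zb\Big],\label{Hg}
\end{align}
where
\begin{equation}
\begin{aligned}
P_0&=\frac{18-27z+17z^2}{8}-\frac{x^2\zb}{\xb},&\qquad P_1&=\frac{9\zb}4+\frac{x^2(1-2z)}{2\xb z},\\
P_2&=\frac{1+z}{8z},& P_3&=\frac1z+\frac14-\frac z8 .
\end{aligned}
\end{equation}
The distribution $\varrho$ is the spectral density of the emitted gluon,
\begin{equation}
\varrho(z)=\frac1\pi{\rm Im}\frac{A(-s-i0)}{-\zb-i0}
=a_s\sum_{j\ge0}(-\beta a_s)^j\,\partial_u^j\Big[\frac{\sin\pi u}{\pi}\,\zb^{\,u-1}y^{-u}e^{u\ell}\Big]_{u=0}.
\label{rho}
\end{equation}
The bracket is continued analytically from ${\rm Re}\,u>0$ and equals $\delta(\zb)$ at $u=0$.

To display fixed orders we write, up to lower powers of $n_f$,
\begin{equation}
\delta^LC^{(n+1;0,0)}_{g\leftarrow q}=-4C_F\frac{\xb}{x}(-\beta)^nq_n,\qquad
\delta^LC^{(n+1;0,0)}_{g\leftarrow g}=-\frac4x(-\beta)^n\big(C_Ac_n+C_Fd_n\big).
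\end{equation}
From here on, all polylogarithms $\Li_n$ and Nielsen functions $S_{n,2}$ have argument $\xb$. We abbreviate
\begin{gather}
\Lambda=-\ln\xb-\frac23,\qquad \mathcal S=S_{1,2}-\zeta_2\ln x,\nonumber\\
g_0=\xb-\frac{\xb^3}3,\qquad g_1=x+x^2-\frac{x^3}3,\qquad g_2=x-\frac{x^2}8+\frac{x^3}{48},\qquad g_3=\frac{x^3}{2\xb}.
\end{gather}
In the quark channel $q_n=(n+1)\,\partial_u^n[\xb^{-u}K(u)]_{u=0}$, so that
\begin{equation}
q_0=1,\qquad q_1=2\Lambda,\qquad q_2=3(\Lambda^2+1),\qquad q_3=4(\Lambda^3+3\Lambda+2-4\zeta_3).
\label{qn}
\end{equation}
The non-abelian part of the gluon channel has $c_0=\xb$ and
\begin{align}
c_1={}&\frac{x^3+3x^2+16x-17}{6}-x\ln x,\\
c_2={}&\Lambda\Big[\frac{x^3+6x^2+57x-52}{24}-2x\ln x\Big]+2x\Li_2+(2g_2-g_3)\ln x\nonumber\\
&+\frac{208-179x-39x^2-86x^3}{72},\\
c_3={}&\Lambda^2\Big[\frac{x^3+2x^2+57x-52}{16}-3x\ln x\Big]\nonumber\\
&+\Lambda\Big[6x\Li_2+(6g_2-g_3)\ln x-\frac{15-27x+44x^2}{24}\Big]\nonumber\\
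&+6x\Li_3-\Big(6g_2-g_3+\frac{x^2}2\Big)\Li_2+g_3\ln^2x+\Big(\frac{10}3g_3-\frac{x(23+3x)}8\Big)\ln x\nonumber\\
&+\frac{x^2}2\zeta_2-4\xb\zeta_3+\frac{1014x^3-411x^2+1927x-1870}{216}.\label{c3}
\end{align}
Its abelian part has $d_0=0$ and
\begin{equation}
d_1=3\phi_0,\qquad d_2=6(\Lambda\phi_0+\phi_1),\qquad d_3=9(\Lambda^2\phi_0+2\Lambda\phi_1+\phi_2),
\label{dn}
\end{equation}
with
\begin{align}
\phi_0={}&\xb^3-\frac x2\ln^2x,\\
\phi_1={}&g_0(1+\zeta_2-\Li_2)-x\mathcal S+\frac{g_1}2\ln^2x+\frac x3(2+10x-3x^2)\ln x+\frac23x\xb(2+x),\\
\phi_2={}&2g_0(1-\zeta_3-\Li_3)-2x(S_{2,2}+\zeta_2\Li_2+\zeta_3\ln x)+2g_1\mathcal S-2x^2(4-x)\Li_2\nonumber\\
&-\frac x2(1+2x)\ln^2x-\frac23x^2(10+x)\ln x-\frac43(1+\zeta_2)x\xb+\xb^3-2x^2\xb .\label{phi2}
\end{align}
The functions $q_3$, $c_3$ and $d_3$ make up the complete $n_f^3$ term at N$^4$LO.

\section{Computation}

\subsection{Reduction to a forward amplitude}

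In this section the metric is mostly plus, $\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$, and $n\cdot p=1$. We use light-cone gauge and absorb the coupling into the gluon field. The dressed propagator is then proportional to $d^{\mu\nu}(l)/[l^2Z(l^2)]$, where
\begin{equation}
d^{\mu\nu}(l)=g^{\mu\nu}-\frac{l^\mu n^\nu+n^\mu l^\nu}{n\cdot l},\qquad Z=\frac1A=\frac1{a_0}+\Pi .
\end{equation}
Here $a_0$ is the bare coupling and $\Pi$ the vacuum polarisation.

In the abelian sector the adjoint Wilson lines and the soft factor equal one. The operator renormalises with $Z_3$ alone, so the renormalised operator is $F^{+i}F^{+j}/g^2(\mu)$. Each field is joined to the rest of the diagram by one dressed propagator.

The same holds for the leading-$n_f$ terms. At fixed $a_sn_f$, the Yang--Mills action and the quark determinant are both of order $n_f$, so $1/n_f$ counts gluon loops. Since $h_1^\perp$ vanishes at tree level, it starts at order $1/n_f$. The renormalisation factors are therefore needed only at order $n_f^0$, where they reduce to $Z_3$. To produce a dependence on $\vec b$, the single gluon loop must pass through both fields of the operator. All gluons in the cut diagrams then carry fixed non-zero light-cone momentum for $0<x<1$. Hence the transverse links do not contribute and no rapidity regulator is needed. We return to the point $x=1$ below.

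Let $l=p+q$ be the momentum of the final state, with $l^2=-s$, $n\cdot l=\xb$ and transverse part $\vec k$. Then $q^2=Q^2=(\kT+xs)/\xb$. In terms of $z=Q^2/(s+Q^2)$ this is eq.~(\ref{kin}), and
\begin{equation}
\sigma\equiv p\cdot l=-\frac{\kT}{2y},\qquad \frac{|ds|}{Q^4}=\frac{\xb\,dz}{z^2\kT}.
\end{equation}
Contract both indices of $\Phi^{ij}$ with a transverse vector $\vec E$. The propagators turn it into $E=E_T+(\vec k\cdot\vec E)\,n/x$, which obeys $E\cdot q=E\cdot n=0$. Define
\begin{equation}
W=\sum_X(2\pi)^{d-1}\delta^d(l-P_X)\,|\langle X|E\cdot J^a|p\rangle|^2,
\end{equation}
averaged over the spin and colour of the target, where $J^a$ is the amputated gluon leg. The momentum-space correlator equals $x/(\pi\xb a_s)\int ds\,A_Q^2W/Q^4$. Let $[\,\cdot\,]_h$ denote the coefficient of $(\vec k\cdot\vec E)^2/\kT$ after the spin average. This coefficient of the correlator is $\HH/(\pi\kT)$, with
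\begin{equation}
\HH=\frac{x}{a_s}\int\frac{dz}{z^2}\,A_Q^2\,[W]_h .
\label{master}
\end{equation}
The angular integral of the Fourier transform then gives eq.~(\ref{hankel}).

In $d$ dimensions eq.~(\ref{master}) changes only by a normalisation $1+O(\epsilon)$. After mass factorisation, each order of its $\epsilon$ expansion is a polynomial in $\ell$. The Fourier transform of the traceless structure creates no pole in $\epsilon$, because its kernel vanishes like $\kT$ at the origin. We may therefore set $\epsilon=0$ before transforming.

\subsection{Abelian terms}

Current conservation and $E\cdot q=0$ leave only the structures $E^2$ and $\chi^2$ in $W$, where $\chi=E\cdot p=\vec k\cdot\vec E/x$. The first has no traceless part. The second defines the bare partonic structure function $\hat C_2=\hat F_2/z$:
\begin{equation}
W=4C_F\frac{z^2\chi^2}{Q^2}\,\hat C_2+(\dots)E^2,\qquad [W]_h=\frac{4C_F\,zy}{x^2}\,\hat C_2 .
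\end{equation}
The normalisation is fixed by the Born term $4C_F\chi^2\delta(s)$. Inserting this in eq.~(\ref{master}) gives eq.~(\ref{ab}) with $\hat C_2$ in place of $C_2$.

Both $y/x$ and $Q^2$ depend on $x$ and $z$ only through $x/z$. The integral is thus a Mellin convolution, and the factorisation $\hat C_2=\sum_fC_{2,f}\otimes f_{1,f}$ passes through it. This proves eq.~(\ref{ab}).

If both currents lie on one quark line, their generators give $C_F$ up to non-abelian terms. The remaining colour factor is that of photon exchange. Currents on different lines first contribute at three loops, where the product of two symmetrised traces of three generators becomes the product of two of four. This is the replacement rule stated above.

At leading $n_f$ only the Born term and the one-loop box contribute to $C_2$. They give $C_{2,q}=\delta(\zb)$ and
\begin{equation}
C_{2,g}=4T_Rn_fa_s\Big[(z^2+\zb^2)\ln\frac{Q^2\zb}{\mu^2z}-1+8z\zb\Big].
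\end{equation}
This yields eq.~(\ref{Hq}) and the second line of eq.~(\ref{Hg}). For a quark target the Born term is the only cut at this order, so eq.~(\ref{Hq}) is complete.

\subsection{Gluon exchange}

For a gluon target at leading $n_f$, $W$ is the discontinuity in $s$ of the tree amplitude of the effective action. The $t$-channel exchange vanishes by colour. The $u$-channel exchange and the four-gluon contact term have no cut in $s$. There remain the $s$-channel exchange, with a quark triangle added to each vertex, and the quark boxes.

Both carry a factor $a_0$ from the normalisation of the incoming gluon. At order $n_f^0$ the renormalised gluon PDF of a gluon is $(a_0/a_s)\delta(\xb)$, so mass factorisation removes the factor $a_0/a_s$ from eq.~(\ref{master}). The quark PDF of a gluon is also of order $n_f^0$, but it multiplies $\HH_q\propto C_F$. It therefore does not affect the $C_A$ term.

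The quark triangle is known for general momenta \cite{DOT}. We derive the form we need, by the device used in the light-cone expansion of the propagator \cite{BB}. Let $e$ be the polarisation of the target, with $e\cdot p=e\cdot n=0$, and set
\begin{equation}
\alpha=e\cdot q,\quad \eta=e\cdot E,\quad \rho=\frac{\alpha\chi}{\sigma},\quad f^{\mu\nu}=p^\mu e^\nu-e^\mu p^\nu,\quad w^\mu=f^{\mu\nu}q_\nu .
\end{equation}
We normalise the loop measure so that
\begin{equation}
\Pi^{\mu\nu}(q)=\int_r\frac{{\rm tr}[\gamma^\nu\slashed r\gamma^\mu(\slashed r-\slashed q)]}{r^2(r-q)^2}=(q^2g^{\mu\nu}-q^\mu q^\nu)\,\Pi(q^2),
\end{equation}
with $\Pi=8T_Rn_f\Gamma(\epsilon)B(2-\epsilon,2-\epsilon)(\mu^2e^{\gamma_E}/q^2)^\epsilon$. In particular $\epsilon\Pi\to-\beta$. One Feynman parameter also gives
\begin{equation}
\int_r\frac{r^\mu(r-q)^\nu}{(r^2)^2(r-q)^2}=\frac{\kappa\,\Pi}{16}\Big(g^{\mu\nu}-2\epsilon\frac{q^\mu q^\nu}{q^2}\Big),\qquad\kappa=\frac{3-2\epsilon}{1-\epsilon}.
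\end{equation}

The triangle is obtained by replacing $\slashed r/r^2$ in $\Pi^{\mu\nu}$ with $-(\slashed r+\slashed p)\slashed e\slashed r/[(r+p)^2r^2]$. We combine these two denominators with a parameter $t$ and shift $r\to r-tp$. Since $\slashed p\slashed e\slashed p=0$, the insertion becomes
\begin{equation}
\int_0^1dt\,\Big\{e\cdot\partial_r\frac{\slashed r}{r^2}-\frac{\gamma_{[p\,e\,r]}+(1-2t)\gamma_\mu f^{\mu\nu}r_\nu}{(r^2)^2}\Big\},
\end{equation}
where $\gamma_{[p\,e\,r]}$ is the antisymmetrised product. In the other propagator $q$ becomes $q_t=q+tp$. Taking the traces, the triangle is
\begin{equation}
\int_0^1dt\,\Big\{e\cdot\partial\,\Pi^{\mu\nu}(q_t)-\frac\kappa2\Pi(q_t^2)\Big[(1-2\epsilon)f^{\mu\nu}-2\epsilon\,\frac{\bar t\,q_t^\mu w^\nu-t\,w^\mu q_t^\nu}{q_t^2}\Big]\Big\}.
\end{equation}
Adding the bare vertex cancels the pole, and at $\epsilon=0$ the full vertex is
\begin{align}
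V^{\mu\nu}=\int_0^1dt\,\Big\{&Z(q_t^2)\Big[2\alpha g^{\mu\nu}-e^\mu q_t^\nu-q_t^\mu e^\nu-\frac32f^{\mu\nu}\Big]\nonumber\\
&+\beta\Big[2\alpha\Big(g^{\mu\nu}-\frac{q_t^\mu q_t^\nu}{q_t^2}\Big)-\frac52f^{\mu\nu}-3\,\frac{\bar t\,q_t^\mu w^\nu-t\,w^\mu q_t^\nu}{q_t^2}\Big]\Big\}.
\end{align}
The integral of the first bracket, without $Z$, is the tree vertex.

We have $q_t^2=Q^2(1-t/z)$ and $dZ/dt=2\beta\sigma/q_t^2$. With $Z_Q=Z(Q^2)$ and $Z_s=Z(-s-i0)$, the $t$ integrals are
\begin{equation}
\begin{aligned}
X&\equiv\beta+\int dt\,Z=zZ_Q+\zb Z_s,\\
G&\equiv\beta\sigma\int dt\,\frac{t}{q_t^2}=\frac{\beta+z(Z_s-Z_Q)}2,\\
D&\equiv\beta\sigma\int dt\,\frac{t\bar t}{q_t^2}=\int dt\,\Big(t-\frac12\Big)Z=\zb G-\frac\beta4 .
\end{aligned}
\end{equation}
The vector $V^\nu=E_\mu V^{\mu\nu}$ is then
\begin{gather}
V=2\alpha X\,E-2\chi X'\,e+Y_p\,p+Y_l\,l,\\
X'=X-D+\frac\beta4,\qquad Y_p=2\eta(X+\zb G)-4\rho D,\qquad Y_l=\rho G-\eta(Z_s+G).\nonumber
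\end{gather}
It satisfies the Ward identity $V\cdot l=-\eta Q^2Z_Q$. Using also $V\cdot n=Y_p+\xb Y_l$, we find
\begin{equation}
V_\mu d^{\mu\nu}V_\nu=(V-Y_l\,l)^2+sY_l^2+\frac2{\xb}\,\eta Q^2Z_QY_p .
\end{equation}
The average over $e$ gives $[\eta^2]_h=[\alpha^2E^2]_h=0$ and
\begin{equation}
[\chi^2]_h=\frac{\kT}{x^2},\qquad[\rho\eta]_h=-\frac yx,\qquad[\rho^2]_h=\frac{2y^2}{x^2}.
\label{proj}
\end{equation}
Therefore $[V_\mu d^{\mu\nu}V_\nu]_h=4\kT R/x^2$, and the $s$-channel term is
\begin{gather}
[W]_h^{s}=a_0C_A\frac{4y}{x^2}\,\frac1\pi{\rm Im}\frac{R}{(-\zb-i0)Z_s},\\
R=X'^2+2(2z-x)XD+\frac{\zb}2G(zG+xZ_s)+\frac{2xz}{\xb}Z_QD .
\end{gather}
In $d$ dimensions the singularities at $s=0$ are powers $(-s-i0)^{-1-j\epsilon}$. As distributions these are entire in the exponent, so taking $\epsilon\to0$ first is legitimate.

Collecting powers of $Z_s$ gives
\begin{gather}
R=z^2Z_Q^2\big[P_0+\beta A_QP_1+\beta^2A_Q^2P_2\big]+\zb R_1Z_s+\zb R_2Z_s^2,\\
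R_2=1-2z+\frac{13}4z^2-\frac{17}8z^3+xz\Big(z-\frac34\Big).\nonumber
\end{gather}
The function $R_1$ is a real polynomial in $z$ and $Z_Q$, so it contributes no discontinuity. Since ${\rm Im}\,Z_s=-\pi\beta$,
\begin{equation}
[W]_h^{s}=a_0C_A\frac{4y}{x^2}\Big\{z^2Z_Q^2\,\varrho\,\big[P_0+\beta A_QP_1+\beta^2A_Q^2P_2\big]+\beta R_2\Big\}.
\label{Ws}
\end{equation}

\subsection{Quark boxes}

Let $M_1$ and $M_2$ be the two quark-exchange amplitudes for $g(p)\,g^*(q)\to q(k_1)\,\bar q(k_2)$. The cut boxes give
\begin{equation}
W^{\rm box}=a_0T_Rn_f\Big(C_F\,\overline{|M_1+M_2|^2}-C_A\,{\rm Re}\,\overline{M_1M_2^*}\Big),
\end{equation}
where the bar is the average over two-body phase space. The $C_F$ term has already been counted. For the other term we write
\begin{equation}
k_1=v\,l+(1-2v)\zb\,p+r,\qquad r\cdot p=r\cdot l=0,\qquad r^2=v\bar v s,
\end{equation}
with $v$ uniform in $[0,1]$. We also set $\alpha_i=e\cdot k_i$ and $\chi_i=E\cdot k_i$. Up to terms proportional to $E^2$ or $\eta^2$, the spin sum is
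\begin{gather}
M_1M_2^*=-\frac{{\rm tr}\big[\slashed k_1(2\alpha_1+\slashed p\slashed e)\slashed E\,\slashed k_2(2\alpha_2+\slashed p\slashed e)\slashed E\big]}{4v\bar v\sigma^2}=-\frac{2\,\mathcal T}{v\bar v\sigma^2},\\
\mathcal T=4\alpha_1\alpha_2\chi_1\chi_2-2\sigma\eta(\bar v\alpha_1\chi_2+v\alpha_2\chi_1)+\sigma\chi(\bar v\chi_1+v\chi_2)-\sigma\zb\chi^2 .\nonumber
\end{gather}
In the plane of $r$, the projections of $e$ and $E$ have the products $e\cdot e=1$, $e\cdot E=\eta-\rho$ and $E\cdot E=E^2-2z\chi^2/\sigma$. The azimuthal average of $\mathcal T$ is divisible by $v\bar v$. There is thus no collinear pole, and four dimensions suffice. Integrating over $v$,
\begin{equation}
\overline{M_1M_2^*}=-\frac43\Big[(z^3-2z^2+6z-2)\frac{\chi^2}{\sigma}+z(4-3z)\rho^2-z(5-2z)\rho\eta\Big].
\end{equation}
With eq.~(\ref{proj}), the $C_A$ part of the boxes is
\begin{equation}
[W]_h^{\rm box}=-a_0C_A\frac{4y}{x^2}\,\beta R_3,\qquad R_3=1-3z+3z^2-2z^3+xz\Big(z-\frac34\Big).
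\label{Wb}
\end{equation}
Since $R_2-R_3=z^2P_3$, eqs.~(\ref{master}), (\ref{Ws}) and (\ref{Wb}) give the first line of eq.~(\ref{Hg}).

It remains to exclude a term $\delta(\xb)$. Purely virtual diagrams are proportional to $\delta^{ij}$. In the real diagrams, the only singular factor at $x=1$ is the single pole $1/\xb$ of $d^{\mu\nu}(l)$, and it is compensated by $y\le\xb$. A rapidity regulator can therefore be removed under the integral, and no such term arises. This completes the derivation of eqs.~(\ref{Hq}) and (\ref{Hg}).

\subsection{Expansion to N$^4$LO}

Let $\lambda=\ln(\xb z/y)$ and $\theta=\ln(\zb/y)$. The logarithm in $A_Q$ is $\ell_Q=\ell-\ln\xb+\lambda$, and $\langle\ell-\ln\xb\rangle=\Lambda$. Define
\begin{equation}
\mathcal M_u[\psi]=\frac{\sin\pi u}{\pi}\int dz\,e^{(u-1)\theta}\psi(z)=\sum_i\frac{u^i}{i!}\mathcal M^{(i)}[\psi].
\end{equation}
With $\mathcal D=\ell+\partial_u$, eqs.~(\ref{Hg}) and (\ref{rho}) give
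\begin{align}
c_n=\Big\langle&\mathcal D^n\mathcal M_u[P_0]-\sum_{i+j=n-1}\mathcal D^i\mathcal M_u[\ell_Q^jP_1]\nonumber\\
&+\sum_{i+j=n-2}(j+1)\,\mathcal D^i\mathcal M_u[\ell_Q^jP_2]-n\int dz\,yP_3\,\ell_Q^{\,n-1}\Big\rangle_{u=0}.
\label{cn}
\end{align}
Polynomials are integrated with
\begin{equation}
\mathcal M_u[\zb^j]=\xb^{j+1}\,\frac{(1-u)(u)_j}{(j+1)!},
\label{Mpoly}
\end{equation}
where $(u)_j$ is the Pochhammer symbol. This settles the $P_0$ term. For other functions we set $\hat\psi=y[\psi(z)-\psi(1)]/\zb$, so that
\begin{equation}
\mathcal M^{(0)}=\xb\psi(1),\qquad\mathcal M^{(1)}=\int dz\,\hat\psi-\xb\psi(1),\qquad\mathcal M^{(2)}=2\int dz\,\theta\,\hat\psi .
\end{equation}

The substitution $z=x/(1-\xb e^{-\lambda})$ and an expansion in $\xb$ give the basic integrals
\begin{gather}
\int\frac{dz}z\lambda^j=j!\,\Li_{j+1},\qquad\int\frac{dz}{\zb}\lambda^j=j!\,(\zeta_{j+1}-\Li_{j+1})\quad(j\ge1),\nonumber\\
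\int\frac{dz}z\,\theta\,\{1,\lambda,\lambda^2\}=\Big\{\frac12\ln^2x,\ \ \mathcal S,\ \ 2(S_{2,2}+\zeta_2\Li_2-\zeta_3\ln x)\Big\}.
\end{gather}
All other integrals reduce to these by parts, using
\begin{equation}
\int dz\,\Psi'\lambda^j=jx\int dz\,\frac{\Psi\,\lambda^{j-1}}{zy},\qquad\Psi|_{z=x}=0,\quad j\ge1 .
\label{ibp}
\end{equation}
For $n\le3$ the non-zero values needed in eq.~(\ref{cn}) are
\begin{align}
\mathcal M^{(0,1,2)}[P_1]&=\Big\{-\frac{x^2}2,\ \ \frac98\xb^2+x^2+g_3\ln x,\ \ -\frac94\xb^2-g_3\ln^2x\Big\},\nonumber\\
\mathcal M^{(1)}[\lambda P_1]&=\frac98x(\xb+x\ln x)-g_3(2\ln x+\Li_2)-\frac{x^2}2(\zeta_2-\Li_2),\nonumber\\
\mathcal M^{(0,1)}[P_2]&=\Big\{\frac{\xb}4,\ \ \frac{x\ln x-\xb}8\Big\},\nonumber\\
\int dz\,yP_3&=\frac{52-57x+6x^2-x^3}{48}+x\ln x,\\
\int dz\,yP_3\lambda&=-x\Li_2-g_2\ln x+\frac5{48}x\xb,\nonumber\\
\int dz\,yP_3\lambda^2&=-2x\Li_3+2g_2\Li_2-\frac{x^2}4\ln x-\frac{x^2\xb}{24}.\nonumber
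\end{align}
They give $c_1$, $c_2$ and $c_3$.

For the $C_F$ term let $\omega=1-2y\zb-x/z$, $I_j=\int dz\,\omega\lambda^j$ and $I_j'=\int dz\,(\omega\theta+6y\zb)\lambda^j$. The cumulants of $\ell$ give eq.~(\ref{dn}) with
\begin{equation}
\phi_0=I_0',\qquad\phi_1=I_0+I_1',\qquad\phi_2=(2-4\zeta_3)I_0+2I_1+I_0'+I_2' .
\end{equation}
Here $I_0=g_0+x\ln x$ and $I_1=-x\Li_2-g_1\ln x-2x\xb/3$. The $I'_j$ follow from eq.~(\ref{ibp}) and the primitives
\begin{align}
\int_x^z\theta&=y\theta-\xb\ln\frac{\zb}{\xb},\qquad
\int_x^zy\,\theta=\frac12\Big(y^2\theta-\xb^2\ln\frac{\zb}{\xb}-\xb y\Big),\nonumber\\
\int_x^z(1-2y\zb)\,\theta&=\Big(y-\xb y^2+\frac23y^3\Big)\theta-g_0\ln\frac{\zb}{\xb}+\frac13\xb y\zb .
\end{align}
The result is the set of functions $\phi_i$ listed above.

\section{Limits and Checks}

For $x\to1$ only the pole term of $P_1$ survives in eq.~(\ref{cn}). In this limit $\mathcal M_u[e^{u'\lambda}]/\xb$ tends to $\Gamma(2-u-u')/[\Gamma(1-u)\Gamma(2-u')]$. Up to vanishing terms,
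\begin{equation}
c_n=\frac12\sum_{i+j=n-1}\partial_u^i\partial_{u'}^j\,
\frac{\xb^{-u'}e^{(2\gamma_E-5/3)(u+u')}\,\Gamma(1+u+u')}{\Gamma(1-u)\Gamma(2-u')}\bigg|_{u=u'=0}.
\label{largex}
\end{equation}
The leading term is $\frac12(-\ln\xb)^{n-1}$. The regularity at $x=1$ noted at NNLO in \cite{proc} is lost at N$^3$LO \cite{Zhu}, and eq.~(\ref{largex}) shows that these terms gain one logarithm at each further order. For $n=3$ it gives $\Lambda^2/2-5\Lambda/6+17/9+\zeta_2/2$, in agreement with eq.~(\ref{c3}).

For $x\to0$ we have $\lambda\to0$ and $\mathcal M_u[1/z]\to1$. Each power of $u$ in eq.~(\ref{Mpoly}) acts on $A=A(\kT)$ as $d/d\ell$, with $dA/d\ell=-\beta A^2$. The terms $A^3$ and $A^4$ then cancel, leaving
\begin{equation}
x\,\HH_g\to4(C_A-2C_F)\,A\Big(1+\frac{13}6\beta A\Big)+8C_F\frac{A^2}{a_s}.
\label{smallx}
\end{equation}
This gives $c_3(0)=-523/54-4\zeta_3$, again in agreement with eq.~(\ref{c3}).

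The pole of $K(u)$ at $u=-1$ is the infrared renormalon associated with corrections of order $\vec b^{\,2}\Lambda_{\rm QCD}^2$. At fixed $x$ and large $n$, it gives the leading-$n_f$ asymptotics
\begin{equation}
\delta^LC_{g\leftarrow q}^{(n+1;0,0)}\simeq-2C_F\,e^{5/3-2\gamma_E}\,\frac{\xb^2}{x}\,\beta^n\,(n+1)! .
\end{equation}

No TMD coefficient was used as input, so the known orders are independent tests. The functions $q_0$ and $c_0$ give the NLO result. The functions $q_1$, $c_1$ and $d_1$ reproduce exactly the three $n_f$ terms at NNLO \cite{proc,NNLOa,NNLOb}. Beyond leading $n_f$, eq.~(\ref{ab}) gives $22/3$ for the $C_F^2$ term of $\int_0^1dx\,x\,\delta^LC^{(2;0,0)}_{g\leftarrow q}$, as does the result of those papers.

At N$^3$LO we compare with sec.~3.2 of \cite{Zhu}. The coefficients there have the opposite sign convention and omit a soft factor, which does not affect our terms.
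\begin{itemize}
\item For $x\to1$, $c_2$ gives $-\delta^LC^{(3;0,0)}_{g\leftarrow g}\to-C_AT_R^2n_f^2\big(\frac{32}9\ln\xb+\frac{224}{27}\big)$. This is the analytic limit in eq.~(3.10) of \cite{Zhu}.
\item For SU(3), $q_2$ gives the $n_f^2$ coefficient $\frac{\xb}{x}\big(\frac{64}9\ln^2\xb+\frac{256}{27}\ln\xb+\frac{832}{81}\big)$. The corresponding numbers in \cite{Zhu} are $7.11111$, $9.48148$ and $10.2716$.
\item In the gluon channel the $n_f^2$ coefficient is $16c_2/(3x)+64d_2/(27x)$. At $x=1/2$ it equals $20.107$, as does the fit of \cite{Zhu}. Its small-$x$ terms compare as follows.
\end{itemize}
\begin{center}
\begin{tabular}{l|ccccc}
 & $1/x$ & $\ln^2x$ & $\ln x$ & $x\ln^2x$ & $x\ln x$\\\hline
this work & $208/9$ & $320/27$ & $(160+128\zeta_2)/9$ & $64/9$ & $244/9$\\
ref.~\cite{Zhu} & $23.1111$ & $11.8519$ & $41.1724$ & $7.11111$ & $27.1111$
\end{tabular}
\end{center}

\section{Conclusions}

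We have obtained the leading-$n_f$ part of the twist-2 matching of the linearly polarised gluon TMDPDF to all orders, in both partonic channels and for all $x$. The result is eqs.~(\ref{Hq}) and (\ref{Hg}). The N$^4$LO terms are written out in eqs.~(\ref{qn})--(\ref{phi2}), and both endpoint limits are given at every order. We have also reduced the abelian part at any order to the coefficient functions of $F_2$ with one loop fewer. At N$^4$LO it is given by eq.~(\ref{ab4}) as a one-dimensional integral over known functions.

This is not the complete N$^4$LO matching. The non-abelian terms with subleading powers of $n_f$ remain to be computed. The terms found here are exact parts of that result and can be used to test a future four-loop calculation.

\end{document}
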